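\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\capa}{\mathit{cap}}

\title{Decomposing Group-Labeled Eulerian Graphs into Non-Zero Trails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an Eulerian graph with a \emph{root} $t$ whose arcs are labeled by elements of a group $\Gamma$. A \emph{flooding} is a partition of $E(G)$ into $\deg(t)/2$ trails that start and end at $t$. The \emph{flooding number} is the largest number of trails with a non-identity label that a flooding can have. Barabash, Geelen, McCarty, McFarland and Wollan recently showed how to compute it for $\Gamma=\ZZ_2$, and conjectured that it can be computed in polynomial time for every fixed finite group.

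First, we prove this conjecture. Our algorithm finds a maximum flooding over any group, finite or not, in polynomial time relative to the word problem.

Second, we prove a min-max formula for the flooding number of 4-edge-connected graphs, to which the general case reduces.

Third, we show that in a 4-edge-connected graph the identity-labeled trails of all maximum floodings together reach each vertex with at most two different labels.

The last fact lets us replace the $|\Gamma|$-fold cover of $G$ by a double cover. There we apply the balanced signings that Akhmedov and Babenko used for packing odd trails.
\end{abstract}

\section{Introduction}
\label{sec:intro}

All graphs below are finite and may have loops and parallel edges. The group $\Gamma$ is written multiplicatively and need not be abelian or finite.

Take a connected graph $G$ with even degrees and a \textbf{root} $t$ of degree $2d>0$. Suppose that every edge carries an element of $\Gamma$, which is inverted when the edge is traversed backwards. A trail is \textbf{zero} if the product of these elements along it is the identity, and \textbf{non-zero} otherwise. Cutting an Euler tour at each return to $t$ partitions $E(G)$ into $d$ closed trails. Such a partition is called a \textbf{flooding}, and we look for one with as many non-zero trails as possible. This maximum is the \textbf{flooding number}.

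If the trails only had to be edge-disjoint, the problem would reduce to packing non-zero $A$-paths, for which a min-max formula and a polynomial algorithm are known \cite{CGGGLS,CCG}. A flooding, however, must also absorb the edges that a packing leaves over, and doing so may turn a non-zero trail into a zero one. This creates parity obstacles already for $\Gamma=\ZZ_2$.

McCarty \cite{McC} proved a min-max formula for $\Gamma=\ZZ_2$. Her motivation came from vertex-minors, where labels in $\ZZ_2^k$ arise naturally. Barabash, Geelen, McCarty, McFarland and Wollan \cite{BGMMW} gave an $O(|E(G)|^5)$ algorithm for $\ZZ_2$, which also allows \emph{free} edges that make every trail through them count. They conjectured that the flooding number can be computed in polynomial time for each fixed finite group.

Our starting point is the work of Akhmedov and Babenko \cite{AB} on packing odd trails between terminals. They pass to the bipartite double cover of the graph and record a solution there as a \emph{signing} of edges that is balanced at every inner vertex. The parity of an alternating trail is then visible at its ends, so the number of even trails is bounded by a count of signs. They do not consider floodings or group labels. For a general group the natural cover has $|\Gamma|$ sheets, and one sign per edge seems to carry too little information. We show that it carries enough.

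\subsection{Our results}

\textbf{First}, we prove the conjecture of \cite{BGMMW} in a stronger form (Theorem~\ref{thm:main}). A single deterministic algorithm finds a maximum flooding over every group. It takes polynomially many steps, some of which ask whether a product of $O(|E(G)|)$ edge labels is the identity. Such questions cannot be avoided, as the case of a single cycle shows. The algorithm is therefore polynomial for finite groups given by multiplication tables, for $\ZZ_2^k$ with $k$ in the input, for permutation groups and for free groups. We have not optimized the exponent, and for $\ZZ_2$ the algorithm of \cite{BGMMW} is faster.

\textbf{Second}, we give a min-max formula for 4-edge-connected graphs over an arbitrary group (Theorem~\ref{thm:minmax}). Every graph reduces to a 4-edge-connected one with the same flooding number (Lemma~\ref{lem:elim}). Parity obstacles come only from subgroups of order two, but different parts of the graph may use different subgroups.

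\textbf{Third}, we prove the structural fact behind both results (Theorem~\ref{thm:two}). Call the label with which a zero trail arrives at a vertex its \emph{state} there. In a 4-edge-connected graph, the zero trails of all maximum floodings together use at most two states at each vertex.

\subsection{Our techniques}

Suppose that at most two states are selected at each vertex. After a subdivision they embed into the bipartite double cover of the graph. Signings in the style of \cite{AB} then turn the task of avoiding zero trails within the selected states into a degree-constrained subgraph problem. Its dual solution gives an upper bound on the flooding number over the original group.

The right states are not known in advance. We find them by using the solution of the degree-constrained problem as a guide. Moving the current flooding towards the guide either improves it or reveals a new state. By the third result, a third state at some vertex proves that the current flooding is not maximum. This yields an optimality test, and self-reduction turns the test into an algorithm.

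The third result is proved by induction. We reduce the inner degrees to four, split a vertex, apply the min-max formula to the smaller graph and untangle a single trail.

\subsection{Related work}

The closest results are those of \cite{McC} and \cite{BGMMW}. Free edges are a special case of our setting: take $\Gamma=\ZZ_2\times\ZZ^r$ and give each free edge its own coordinate. Our barriers extend the certificates of \cite{McC}, and our Lemmas~\ref{lem:cross} and~\ref{lem:guide} are in the spirit of the exchange arguments there. McCarty \cite{McC} also mentions work in preparation with Geelen and Wollan on a min-max theorem for arbitrary groups. We are not aware of a published proof of such a theorem; the later paper \cite{BGMMW} works with free edges instead.

For $d=1$ the problem is essentially to decide whether all Euler tours have the same label. Kim, McCarty and McFarland \cite{KMM} solved this case for all groups. We need a special case of their result for 2-edge cuts and include a short proof of it. Eleftheriadis, McCarty, McFarland, Protopapas and Wollan \cite{EMMPW} pass from packings to decompositions for trails whose labels must avoid a subgroup. We do not treat that variant.

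The idea of collecting reachable states by comparing solutions goes back to the Gallai--Edmonds form of the matching algorithm \cite[Ch.~9]{LP} and to the algorithm of Chudnovsky, Cunningham and Geelen \cite{CCG}.

\section{Trails, floodings, states and other notation}

Every edge consists of two half-edges and gives two opposite \textbf{arcs}. A \textbf{trail} is a walk without repeated edges, and $W^{-1}$ denotes the reverse of a trail $W$.

\begin{definition}
A \textbf{network} is a triple $N=(G,t,\gamma)$. Here $G$ is a connected graph with even degrees, $t$ is a vertex of degree $2d>0$, and $\gamma$ maps arcs to $\Gamma$ so that opposite arcs get inverse elements. Vertices other than $t$ are \textbf{inner}. The \textbf{label} $\gamma(W)$ of a trail is the ordered product of the labels of its arcs, and $W$ is \textbf{zero} if $\gamma(W)=1$.
\end{definition}

\begin{definition}
A \textbf{$t$-trail} is a trail from $t$ to $t$ that does not visit $t$ in between; we identify it with its reverse. A \textbf{flooding} is a partition $\cF$ of $E(G)$ into $t$-trails, and $z(\cF)$ is the number of its zero trails. The \textbf{deficiency} $\df(N)$ is the minimum of $z(\cF)$. Floodings attaining it are \textbf{maximum}, and the \textbf{flooding number} is $\nu(N):=d-\df(N)$.
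\end{definition}

A \textbf{transition} is a pair of half-edges at one inner vertex. Partitioning the half-edges at every inner vertex into transitions decomposes $E(G)$ into $d$ $t$-trails and some closed trails avoiding $t$, which we call \textbf{circuits}. Floodings are the systems of transitions without circuits.

An \textbf{exchange} takes two transitions at the same vertex and pairs their four half-edges in one of the two other ways. We use the following kinds.
\begin{itemize}
\item If the transitions lie on two distinct $t$-trails, these trails trade halves. This is a \textbf{switch}.
\item If they lie on one $t$-trail $PLQ$, at the two ends of a closed subtrail $L$, we get either the trail $PL^{-1}Q$ (a \textbf{reversal}) or the trail $PQ$ and the circuit $L$ (a \textbf{detachment}).
\item If one lies on a circuit and the other on a different trail or circuit, the two merge. This is an \textbf{insertion}. The two possible exchanges correspond to the two directions of the circuit.
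\end{itemize}

\begin{definition}
Let a visit of a $t$-trail $W$ to an inner vertex $v$ split it as $W'W''$. The \textbf{states} of this visit are $\gamma(W')$ and $\gamma(W'')^{-1}$, the labels of the two halves read from the root. They coincide exactly when $W$ is zero. A state is \textbf{reachable} at $v$ if a zero trail of some maximum flooding visits $v$ in this state. The set of such states is $S_N(v)$, and $S_N(t):=\{1\}$.
\end{definition}

\begin{lemma}
\label{lem:cross}
Let a zero trail of a flooding visit $v$ in state $\alpha$, and let another trail visit $v$ with states $\beta,\beta'$. If $\alpha\in\{\beta,\beta'\}$, then a switch at these visits preserves $z$. Otherwise it decreases $z$, and it does so by two if $\beta=\beta'$.
\end{lemma}
\begin{proof}
The new visits have states $\alpha,\beta$ and $\alpha,\beta'$.
\end{proof}

For vertex sets $K$ and $K'$, we write $E(K)$ for the set of edges inside $K$ and $\delta(K)$ for the set of edges leaving $K$. For disjoint $K,K'$, the number of edges between them is $e(K,K')$. All cuts of a network are even. A \textbf{piece} is a set $K$ of inner vertices with $|\delta(K)|=2$, so a network is 4-edge-connected exactly when it has no piece. A \textbf{subdivision} of a network replaces edges by paths with the same labels. It has the same floodings.

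\section{Flooding barrier}
\label{sec:barrier}

This section describes the dual objects for the second result of Section~\ref{sec:intro}.

\begin{definition}
A \textbf{barrier} of $N$ is a triple $\cB=(H,X,\pi)$, where $H$ is a subdivision of $N$, $t\in X\subseteq V(H)$, and $\pi\colon V(H)\to\Gamma$ satisfies $\pi(t)=1$. The \textbf{shifted label} of an arc or trail $W$ from $x$ to $y$ is $\pi(x)\gamma(W)\pi(y)^{-1}$.

A component $Y$ of $H-X$ is \textbf{odd} if for some $g\in\Gamma$ of order two
\begin{itemize}
\item all edges of $E(Y)\cup\delta(Y)$ have shifted labels in $\{1,g\}$, and
\item the number of those with shifted label $g$ differs in parity from $|\delta(Y)|/2$.
\end{itemize}
Let $\odd(\cB)$ be the number of odd components, and let $n(\cB)$ be the number of edges in $E(X)$ with shifted label other than $1$. The \textbf{capacity} of $\cB$ is
\[
\capa(\cB):=n(\cB)+\tfrac12|\delta(X)|-\odd(\cB).
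\]
\end{definition}

Cut the trails of a flooding at the vertices of $X$. The resulting \textbf{segments} are the edges of $E(X)$ and, for each component $Y$ of $H-X$, exactly $|\delta(Y)|/2$ \textbf{passages} through $Y$. A segment is called zero or non-zero according to its \emph{shifted} label.

An odd component has a zero passage, since otherwise each of its passages would contain an odd number of edges with shifted label $g$. So there are at most $\capa(\cB)$ non-zero segments. Shifting does not change the labels of $t$-trails, hence every non-zero trail contains a non-zero segment. This count proves the following lemma.

\begin{lemma}
\label{lem:weak}
Every barrier satisfies $\nu(N)\le\capa(\cB)$. If equality holds, then in every maximum flooding:
\begin{enumerate}
\item[(a)] each non-zero trail has exactly one non-zero segment, and zero trails have none;
\item[(b)] each odd component has exactly one zero passage, and the other components have none.
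\end{enumerate}
\end{lemma}

\begin{theorem}[Min-max formula; see Section~\ref{sec:conclude}]
\label{thm:minmax}
If $N$ is 4-edge-connected, then $\nu(N)=\min_{\cB}\capa(\cB)$. The minimum is attained by a barrier that subdivides each edge at most twice.
\end{theorem}

Subdivisions are not needed for $\ZZ_2$ \cite{McC}, but they are needed for $\ZZ_2^2=\langle g,h\rangle$. Join $t$ to a vertex $x$ by three edges labeled $1,g,g$, and to a vertex $y$ by three edges labeled $1,h,h$. Add a loop $g$ at $x$, a loop $h$ at $y$, and an edge $xy$ labeled $1$. If $X$ consists of $t$ and the midpoint of $xy$, then $\{x\}$ and $\{y\}$ are odd for $\pi\equiv1$, and the capacity is $2$. Without subdividing, the sets $\{t\}$, $\{t,x\}$, $\{t,y\}$ and $\{t,x,y\}$ all give capacity at least $3$.

\begin{corollary}
If $N$ is 4-edge-connected and $\Gamma$ has no element of order two, then $\nu(N)$ equals the maximum number of edge-disjoint non-zero $t$-trails.
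\end{corollary}
\begin{proof}
A minimum barrier has no odd components. Every non-zero $t$-trail uses an edge counted by $n(\cB)$ or two edges of $\delta(X)$. So at most $\capa(\cB)=\nu(N)$ such trails are edge-disjoint, and a maximum flooding contains this many.
\end{proof}

\section{Confined trail algorithm}
\label{sec:confined}

Here we solve a relaxed problem in which only two states per vertex matter. This is where the double cover and the signings of \cite{AB} are used.

\begin{definition}
A \textbf{chart} assigns to every vertex $v$ a set $R(v)\subseteq\Gamma$ with $|R(v)|\le2$, where $R(t)=\{1\}$. A $t$-trail is \textbf{confined} if it is zero and each of its visits to an inner vertex $v$ has its state in $R(v)$.
\end{definition}

We rely on Lov\'asz's deficiency formula for degree-constrained subgraphs.

\begin{theorem}[\cite{Lov}; see also {\cite[Sec.~10.2]{LP}}]
\label{thm:lovasz}
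Let $H$ be a loopless graph, and let $0\le\lo(v)\le\hi(v)\le\deg(v)$ be integers for $v\in V(H)$. The \textbf{shortfall} of $M\subseteq E(H)$ is the sum, over all vertices $v$, of the distance from $\deg_M(v)$ to the interval $[\lo(v),\hi(v)]$. The minimum shortfall equals the maximum, over disjoint $A_0,A_1\subseteq V(H)$, of
\[
\eta(A_0,A_1):=\lo(A_0)-\hi(A_1)-\sum_{v\in A_0}\deg_{H-A_1}(v)+\kappa(A_0,A_1).
\]
Here $\kappa(A_0,A_1)$ counts the components $C$ of $H-A_0-A_1$ such that $\lo=\hi$ on $C$ and $\hi(C)+e(C,A_0)$ is odd.
\end{theorem}

A set of minimum shortfall can be found in polynomial time. Indeed, dropping an edge at a vertex whose upper bound is violated does not increase the shortfall, so we may insist on the upper bounds. Now attach $\lo(v)$ pendant edges of cost one to each $v$, and find a degree-constrained subgraph of minimum cost \cite[Ch.~35]{Sch}.

\begin{theorem}[Confined trails]
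\label{thm:confined}
Given a network and a chart, one can find in polynomial time an integer $s$ and a flooding with at most $s$ confined trails, such that the network has a barrier of capacity at most $d-s$. This barrier subdivides each edge at most twice.
\end{theorem}
\begin{proof}
Give the states in each $R(v)$ distinct \textbf{levels} from $\{0,1\}$, with level $0$ at the root. Consider an edge, directed as $xy$. The rule $\alpha\mapsto\alpha\gamma(xy)$ is an injective partial map from $R(x)$ to $R(y)$. Hence it either preserves the level wherever it is defined or changes the level wherever it is defined. Subdivide the edge once in the first case (which includes the empty map) and twice in the second.

The first arc of the new path gets the label $\gamma(xy)$, and the others get $1$. For each new vertex $w$ put $R(w):=R(x)\gamma(xy)\cap R(y)$. Choose the levels at the new vertices so that they alternate along each sequence of states $\alpha,\alpha\gamma(xy),\dots,\alpha\gamma(xy)$ on the path.

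Call the resulting loopless subdivision $H$. Confined trails remain confined in $H$. For every arc $xy$ of $H$ and all $\alpha\in R(x)$, $\beta\in R(y)$, we have
\begin{equation}
\label{eq:cover}
\beta=\alpha\gamma(xy)\iff\text{$\alpha$ and $\beta$ have different levels}.
\end{equation}
In other words, the chart is an induced subgraph of the bipartite double cover of $H$.

Put $\lo(t):=\hi(t):=\deg(t)$. For an inner vertex $v$ of $H$ put
\[
\lo(v):=\begin{cases}\deg(v)/2&\text{if $R(v)$ has a state of level $0$,}\\0&\text{otherwise,}\end{cases}
\]
\[
\hi(v):=\begin{cases}\deg(v)/2&\text{if $R(v)$ has a state of level $1$,}\\ \deg(v)&\text{otherwise.}\end{cases}
\]
Find a set $M$ of minimum shortfall $s$. Call its edges \textbf{positive} and the other edges \textbf{negative}. As in \cite{AB}, the constraints ask for a signing that is balanced wherever two states are present, and they charge one unit for each negative edge at the root.

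At each inner vertex, pair positive half-edges with negative ones for as long as possible, and pair the rest arbitrarily. Then $v$ has exactly $|\deg_M(v)-\deg(v)/2|$ \textbf{monochrome} transitions, all of the majority sign.

If a circuit arises, it meets another trail or circuit at an inner vertex, because $H$ is connected. One of the two insertions there preserves the number of monochrome transitions of each sign. (If both transitions are mixed, pair positive with negative again; otherwise either insertion works.) Repeating this step, we obtain a flooding.

Let $(e_1,\dots,e_k)$ be a confined trail of this flooding, with vertices $v_0,\dots,v_k$. By \eqref{eq:cover} its state at $v_i$ has level $i\bmod2$, so $k$ is even. If $e_1$ or $e_k$ is negative, charge the trail to this edge, which contributes one unit to the shortfall at $t$.

Otherwise the signs do not alternate along the whole trail. Let $i$ be the least index such that $e_i$ and $e_{i+1}$ have the same sign. If $i$ is odd, this sign is positive and $\hi(v_i)=\deg(v_i)/2$. If $i$ is even, it is negative and $\lo(v_i)=\deg(v_i)/2$. In both cases the shortfall at $v_i$ equals the number of monochrome transitions there, and we charge the trail to its transition at $v_i$.

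Distinct trails are charged to distinct units of the shortfall, so at most $s$ trails are confined. The barrier is supplied by the next lemma.
\end{proof}

\begin{lemma}[see Appendix~\ref{app:barrier}]
\label{lem:extract}
In the setting of this proof, there is a barrier $(H,X,\pi)$ of capacity at most $d-s$.
\end{lemma}

\section{Maximum flooding algorithm}

We now turn to the first and third results of Section~\ref{sec:intro}.

\begin{theorem}[Maximum flooding]
\label{thm:main}
A maximum flooding of a network $(G,t,\gamma)$ over an arbitrary group can be found deterministically in a number of steps polynomial in $|E(G)|$. The group is accessed only by asking whether a product of $O(|E(G)|)$ arc labels equals $1$.
\end{theorem}

\begin{theorem}[Two states]
\label{thm:two}
If an inner vertex $v$ of a network $N$ is joined to $t$ by four edge-disjoint paths, then $|S_N(v)|\le2$.
\end{theorem}

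The plan is as follows. Section~\ref{sec:guide} shows how to move one flooding towards another, and deduces the min-max formula for networks with at most two reachable states per vertex. Sections~\ref{sec:degree} and~\ref{sec:pieces} remove vertices of large degree and 2-edge cuts. Section~\ref{sec:untangle} proves Theorem~\ref{thm:two} for the remaining networks, and Section~\ref{sec:conclude} assembles the proofs.

\subsection{Guided exchanges}
\label{sec:guide}

\begin{lemma}
\label{lem:guide}
Let $\cF$ and $\cF^*$ be floodings such that some zero trail of $\cF$ is not in $\cF^*$. Then at most two exchanges turn $\cF$ into a flooding $\cF_1$ with $z(\cF_1)\le z(\cF)$ that shares more transitions with $\cF^*$ than $\cF$ does.

Consequently, for any floodings $\cF$ and $\cF^*$, one can find in polynomial time a flooding $\cF'$ with $z(\cF')\le z(\cF)$ all of whose zero trails belong to $\cF^*$.
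\end{lemma}
\begin{proof}
The given zero trail $Z$ has a transition $\{h,h'\}$ that is not in $\cF^*$. Perform the exchange that gives $h$ its partner from $\cF^*$. It creates a common transition and destroys none. If it is a switch, then $z$ does not increase by Lemma~\ref{lem:cross}. If it is a reversal, then only $Z$ changes, so again $z$ does not increase.

Otherwise it detaches a circuit $L$ from $Z=PLQ$. Since $\cF^*$ has no circuits, one of its transitions pairs a half-edge on $L$ with a half-edge not on $L$. The exchange that creates this transition inserts $L$ into a $t$-trail, and it destroys no common transition either.

If $\gamma(L)=1$, then neither step changes the label of any $t$-trail. If $\gamma(L)\ne1$, then $PQ$ is non-zero. In this case the detachment decreases $z$ by one, and the insertion increases it by at most one.

The second statement follows by repeating the first at most $|E(G)|$ times.
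\end{proof}

\begin{corollary}
\label{cor:tight}
If $|S_N(v)|\le2$ for all $v$, then $N$ has a barrier of capacity $\nu(N)$ that subdivides each edge at most twice.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:confined} to the chart $S_N$. We get $s$, a flooding $\cF^*$ and a barrier $\cB$. By Lemma~\ref{lem:guide}, some maximum flooding has all its $\df(N)$ zero trails in $\cF^*$. These trails are confined by the definition of $S_N$, so $\df(N)\le s$. Hence $\nu(N)\le\capa(\cB)\le d-s\le\nu(N)$.
\end{proof}

\subsection{Degree reduction}
\label{sec:degree}

Let $v$ be an inner vertex of degree $2r\ge6$. Fix a sequence of $O(r^2)$ adjacent transpositions of $\{1,\dots,2r\}$ such that every permutation is the product of a subsequence. The comparisons of bubble sort form such a sequence.

Delete $v$ and continue its half-edges as $2r$ parallel wires. For each transposition $(i,i+1)$ in turn, let wires $i$ and $i+1$ pass through a new common vertex. At the end, join wire $2j-1$ to wire $2j$ for $j=1,\dots,r$. All new vertices have degree four, and all new edges get the label $1$.

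Every pairing of the half-edges at $v$ is realized by $r$ trails that partition the new edges. To see this, choose a permutation that moves paired half-edges to joined wires. Let the trails change wires exactly at the vertices of the corresponding subsequence. Conversely, contracting the new edges turns a flooding of the new network into a flooding of the old one. Neither operation changes labels. Treating all vertices of large degree in this way, we obtain the following.

\begin{lemma}
\label{lem:degree}
Every network can be turned in polynomial time into one with all inner degrees at most four and with the same deficiency. Floodings transfer in both directions with the same labels. An inner vertex of degree at most four keeps its reachable states, and it keeps four edge-disjoint paths to $t$ if it had them.
\end{lemma}

For the last assertion, extend the transitions of the four paths to a pairing at each replaced vertex, and realize this pairing.

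\subsection{Piece elimination}
\label{sec:pieces}

Let $K$ be a piece with $\delta(K)=\{a,b\}$. A \textbf{tour} of $K$ is a trail that enters $K$ along $a$, traverses all of $E(K)$ and leaves along $b$. In any flooding exactly one trail meets $K$, and it follows a tour in one of the two directions. Call $K$ \textbf{rigid} if all its tours have the same label, and \textbf{flexible} otherwise.

To \textbf{eliminate} $K$, delete it and join the outer ends of $a$ and $b$ by a new edge. If $K$ is rigid, this edge gets the label of the tours. If $K$ is flexible, replace $\Gamma$ by $\Gamma\times\ZZ$ and label the new edge by a generator of the new factor. Every trail through this edge is then non-zero.

\begin{lemma}
\label{lem:elim}
Eliminating a piece $K$ preserves the deficiency and the reachable states at all vertices outside $K$. Replacing the tour by the new edge maps each flooding to one with no more zero trails.
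\end{lemma}
\begin{proof}
This is clear if $K$ is rigid. Suppose that $K$ is flexible. Whatever the rest of the trail through $K$ is, one of two tours with different labels makes this trail non-zero. So every flooding of the new network lifts to a flooding with the same zero trails. For the same reason, the trail through $K$ is non-zero in every maximum flooding of the old network.
\end{proof}

The next lemma is a special case of \cite[Theorem~1.2]{KMM}.

\begin{lemma}[see Appendix~\ref{app:rigid}]
\label{lem:rigid}
If all inner degrees are at most four and $K$ is an inclusion-wise minimal piece, then one can decide in polynomial time whether $K$ is rigid.
\end{lemma}

Call a network \textbf{reduced} if it is 4-edge-connected and all its inner degrees equal four. A minimal piece can be found by trying all pairs of edges, and an inner vertex of degree two is itself a piece. So repeated elimination turns a network with inner degrees at most four into a reduced one in polynomial time.

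\subsection{Splitting and untangling}
\label{sec:untangle}

In this section we prove the following case of Theorem~\ref{thm:two}.

\begin{theorem}
\label{thm:reduced}
In a reduced network, every vertex has at most two reachable states.
\end{theorem}

Suppose not. Among the counterexamples over all groups, take a network $N$ with the fewest vertices, and let $|S_N(v)|\ge3$. Put $m:=\df(N)$. There is no loop at $v$, because $|\delta(\{v\})|\ge4$.

Given a pairing of the four edges at $v$, let $N'$ be obtained by replacing $v$ with two vertices $p$ and $q$ of degree two, one for each pair. Let $\widehat N$ be obtained from $N'$ by suppressing $p$ and $q$. The following is a standard splitting-off argument.

\begin{lemma}
For some pairing, $\widehat N$ is reduced.
\end{lemma}
\begin{proof}
Let $K$ be a non-empty set of inner vertices other than $v$. If at least three edges join $v$ to $K$, then the cut of $K$ in $\widehat N$ has size $|\delta(K\cup\{v\})|\ge4$. Otherwise the cut keeps its size, unless exactly two edges join $v$ to $K$ and they are paired. So a pairing fails only if some $K$ with $|\delta(K)|=4$ receives from $v$ exactly the two edges of one pair.

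Suppose that two pairings fail, with sets $K$ and $K'$. The two pairs involved share exactly one edge. Hence $K\setminus K'$ and $K'\setminus K$ are non-empty, and an edge joins $K\cap K'$ to the vertex $v\notin K\cup K'$. Then
\[
8=|\delta(K)|+|\delta(K')|\ge|\delta(K\setminus K')|+|\delta(K'\setminus K)|+2\ge10,
\]
a contradiction.
\end{proof}

Fix such a pairing. The floodings of $N'$ are the floodings of $N$ that use this pairing at $v$. Call a flooding of $N'$ \textbf{good} if it has exactly $m$ zero trails. Let $T_p$ and $T_q$ be the sets of states in which the zero trails of good floodings visit $p$ and $q$, and put $T:=T_p\cup T_q$. We shall prove that $|T|\le2$ and $S_N(v)\subseteq T$.

\begin{lemma}
\label{lem:T}
$|T|\le2$.
\end{lemma}
\begin{proof}
Suppose that $|T|\ge3$. Then good floodings exist, and they are the maximum floodings of $N'$. By the choice of $N$, every vertex of $\widehat N$ has at most two reachable states. The same holds in $N'$, because the state of a zero trail at $p$ or $q$ is determined by its state at a fixed neighbor. So we may assume that $|T_q|=2$, and we can pick $\alpha\in T_p\setminus T_q$.

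By Corollary~\ref{cor:tight}, $N'$ has a barrier $(H,X,\pi)$ of capacity $\nu(N')$, and Lemma~\ref{lem:weak} applies to every good flooding. We work in $H$. A trail from $t$ to $y$ with shifted label $c$ has label $c\,\pi(y)$. By (a), a zero trail of a good flooding can therefore visit $x\in X$ only in the state $\pi(x)$. Thus $q\notin X$, and by (b) the vertex $q$ lies in an odd component $Y$. Let $g$ be its element of order two, and for $y\in Y$ put
\[
D(y):=\{\pi(y),\,g\pi(y)\}.
\]
These sets are cosets of $\{1,g\}$, so any two of them are equal or disjoint.

Consider a trail of a good flooding and one of its passages through $Y$, and read the trail from either end. If the part before the passage has shifted label $c$, then the corresponding state at each vertex $y\in Y$ of the passage lies in $cD(y)$. Now (a) gives the following facts.
\begin{enumerate}
\item[(i)] On a non-zero passage through $Y$, the two states at $y$ are the two elements of $D(y)$.
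\item[(ii)] A zero trail visits $y\in Y$ in a state from $D(y)$. In particular $T_q=D(q)$, so $\alpha\notin D(q)$.
\item[(iii)] If the zero passage through $Y$ lies on a non-zero trail, then $c=1$ from one end. From the other end, $c$ is the shifted label of the only non-zero segment of the trail.
\end{enumerate}

A \textbf{reordering} of a trail is a trail with the same edges, the same first vertex and the same last vertex. We regard the two ends of a passage as distinct vertices even when they coincide. Reordering a passage through $Y$ does not change its shifted label, which depends only on the number of edges with shifted label $g$.

\medskip
\noindent\textbf{Claim.} \emph{Suppose that in a good flooding the zero passage $P$ through $Y$ visits $q$. Let $r$ be an end of $P$, or let $r=p$ if $p\in Y$ and $P$ visits $p$. Then some reordering of $P$ visits, between $r$ and $q$, a vertex $w\in Y$ that also lies on another passage.}

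\medskip
\noindent\emph{Proof of the claim.} Note that $P$ visits each of $r$ and $q$ only once. Call a subtrail $U$ of $P$ \textbf{mobile} if it contains $r$ and $q$, and each vertex of $U$ is visited between $r$ and $q$ (inclusive) by some reordering of $U$. The subtrail from $r$ to $q$ is mobile. Let $U$ be a maximal mobile subtrail.

Suppose that $P$ continues after $U$ with a non-empty subtrail $Q$ that ends at a vertex $w$ of $U$. Then $w\ne r,q$. Take a reordering $U_1U_2$ of $U$, split at a visit to $w$ between $r$ and $q$. One of $r,q$ lies on $U_1$ and the other on $U_2$. So $U_1Q^{-1}U_2^{-1}$ is a reordering of $UQ$ that visits all vertices of $Q$ between $r$ and $q$. The vertices of $U$ are served by reorderings of $U$ followed by $Q$. Hence $UQ$ is mobile, contrary to maximality. By symmetry, $P$ does not visit a vertex of $U$ before $U$ either.

Let $K:=V(U)\cap Y$. If another passage visits a vertex of $K$, we are done. Otherwise all edges at $K$ belong to $P$, and the visits of $P$ to $K$ are consecutive, so $|\delta(K)|=2$. Since $H$ is a subdivision of the 4-edge-connected network $\widehat N$, all vertices of $K$ have degree two.

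If $r=p\in Y$, then $p$ and $q$ lie on the same edge of $\widehat N$, which is impossible because $v$ has no loop. If $r\in X$, then every trail through $q$ contains the part of $P$ between $r$ and $q$. The state of a zero trail at $q$ is then determined by $\pi(r)$, contrary to $|T_q|=2$. This proves the claim.

\medskip
Take a good flooding whose zero trail $Z$ visits $p$ in state $\alpha$. Let $W$ be its trail through $q$, and let $P$ be its zero passage through $Y$.

\textbf{Case 1:} $W=Z$. All passages of $Z$ are zero, so $P$ is the only passage of $Z$ through $Y$, and it visits $q$. If $p\in Y$, put $r:=p$. Otherwise let $r$ be the end of $P$ on the same side of $Z$ as $p$.

Reorder $P$ as in the claim. The flooding stays good, and the state of $Z$ at $p$ stays outside $D(q)$. Indeed, if $p\notin Y$, this state is still $\alpha$. If $p\in Y$, it lies in $D(p)$, which contains $\alpha$ and is therefore disjoint from $D(q)$.

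The vertex $w$ splits $Z$ into a half containing $p$ and a half containing $q$. The other passage at $w$ is non-zero, so by (i) its trail has both states of $D(w)$ there. Switch at $w$ so that the half containing $p$ becomes part of a zero trail. We get a good flooding in which $q$ lies on a non-zero trail with both states in $D(q)$. By Lemma~\ref{lem:cross}, a switch at $v$ now gives a flooding of $N$ with fewer than $m$ zero trails, a contradiction.

\textbf{Case 2:} $W\ne Z$. The flooding is maximum in $N$, so by Lemma~\ref{lem:cross} one of the states of $W$ at $q$ is $\alpha$. Since $\alpha\notin D(q)$, facts (i)--(iii) show that $W$ is non-zero and contains $P$, and that $P$ visits $q$. Moreover, from one end the part of $W$ before $P$ has a shifted label $c\notin\{1,g\}$. Let $r$ be the end of $P$ on this side, and reorder $P$ as in the claim.

The other passage at $w$ has shifted label $g$. It does not belong to $W$, since otherwise (iii) would give $c=g$. So it lies on a non-zero trail $W'\ne W$, which has both states of $D(w)$ at $w$.

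The half of $W$ that contains $q$ arrives at $w$ in a state from $D(w)$. The other half arrives in a state from $cD(w)$, which is disjoint from $D(w)$. Switch $W$ and $W'$ at $w$ so that the half containing $q$ becomes part of a zero trail; the other new trail is non-zero.

There are now $m+1$ zero trails. The new one visits $q$ in a state from $D(q)$, while $Z$ still visits $p$ in the state $\alpha\notin D(q)$. By Lemma~\ref{lem:cross}, a switch at $v$ gives a flooding of $N$ with $m-1$ zero trails, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:ST}
$S_N(v)\subseteq T$.
\end{lemma}
\begin{proof}
Let a zero trail $Z$ of a maximum flooding $\cF$ of $N$ visit $v$ in state $\alpha$. If $\cF$ uses the fixed pairing at $v$, then $\alpha\in T$. Otherwise perform the exchange at $v$ that produces this pairing.

If it is a switch, then the other trail has $\alpha$ among its states at $v$, by Lemma~\ref{lem:cross}. So the result is a good flooding with a zero trail that visits $p$ or $q$ in state $\alpha$.

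Otherwise $Z=PLQ$ with $L$ closed at $v$, and we may direct $Z$ so that $\gamma(P)=\alpha$. The trail $PL^{-1}Q$ is zero, since $\cF$ is maximum. This settles the case of a reversal and shows that $\gamma(L)^2=1$.

It remains to consider the detachment of $L$. Say $p$ lies on $PQ$ and $q$ lies on $L$. Since $N'$ is connected, $L$ meets a $t$-trail $U$ at some vertex $w\ne p,q$; possibly $U=PQ$. Insert $L$ into $U$ at $w$. If $\gamma(L)=1$, the result is good and has a zero trail that visits $p$ in state $\alpha$.

Let $\gamma(L)\ne1$. The detachment leaves $m-1$ zero trails. So the insertion, in either direction, must turn $U$ into a zero trail, and both results are good. Write $L=L_1L_2$, where $L_1$ leads from $q$ to $w$, and let $\sigma$ be either state of $U$ at $w$. The two insertions give zero trails that visit $q$ in the states
\[
\sigma\gamma(L_1)^{-1}\qquad\text{and}\qquad\sigma\gamma(L_2)=\sigma\gamma(L_1)^{-1}\gamma(L).
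\]
By Lemma~\ref{lem:T} these two states form all of $T$. Hence $T\gamma(L)=T$, and it suffices to show that $T$ contains $\alpha$ or $\alpha\gamma(L)$.

If $U=PQ$, the insertion leaves $P$ or $Q$ intact. The new zero trail then visits $p$ in the state $\gamma(P)=\alpha$ or $\gamma(Q)^{-1}=\alpha\gamma(L)$.

If $U\ne PQ$, then $U$ is a trail of $\cF$, and $Z$ visits $w$ in the state $\alpha\gamma(L_1)$. By Lemma~\ref{lem:cross} we may take $\sigma=\alpha\gamma(L_1)$, which gives $\alpha\in T$.
\end{proof}

Lemmas~\ref{lem:T} and~\ref{lem:ST} contradict $|S_N(v)|\ge3$. This completes the proof of Theorem~\ref{thm:reduced}.

\subsection{Concluding the proof}
\label{sec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Add a vertex $v'$ and join it to $v$ by four edges labeled $1$. Contracting these edges maps floodings of the new network to floodings of $N$ with the same labels. Conversely, a closed trail through the four edges can be inserted at any visit to $v$. So the deficiency is unchanged, and every state of $S_N(v)$ is reachable at $v'$. Also, $v'$ has degree four and is joined to $t$ by four edge-disjoint paths.

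Apply Lemma~\ref{lem:degree}, and then eliminate pieces until the network is reduced. The four paths persist throughout, so no eliminated piece contains $v'$. By Lemmas~\ref{lem:degree} and~\ref{lem:elim}, the vertex $v'$ keeps its reachable states. Theorem~\ref{thm:reduced} now gives $|S_N(v)|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minmax}]
Combine Lemma~\ref{lem:weak}, Theorem~\ref{thm:two} and Corollary~\ref{cor:tight}.
\end{proof}

\begin{lemma}
\label{lem:test}
Given a network with inner degrees at most four and a flooding $\cF$, one can decide in polynomial time whether $\cF$ is maximum.
\end{lemma}
\begin{proof}
Eliminate pieces until the network is reduced. If the image of $\cF$ has fewer zero trails than $\cF$, then $\cF$ is not maximum by Lemma~\ref{lem:elim}. Otherwise it suffices to test the image. So assume that the network is reduced, and put $m:=z(\cF)$. Start with the chart that is empty at all inner vertices, and repeat the following steps.
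\begin{enumerate}
\item Compute $s$ and a flooding $\cF^*$ by Theorem~\ref{thm:confined}. If $s\ge m$, then $\nu\le d-m$; report that $\cF$ is maximum.
\item Compute $\cF'$ from $\cF$ and $\cF^*$ by Lemma~\ref{lem:guide}. If $z(\cF')<m$, report that $\cF$ is not maximum.
\item Now $\cF'$ has $m>s$ zero trails, all of them in $\cF^*$, so one of them is not confined. Add its states to the chart. If some vertex now has more than two states, report that $\cF$ is not maximum.
\end{enumerate}
The last report is correct. If $\cF$ were maximum, then every $\cF'$ would be maximum too, and all added states would be reachable, contrary to Theorem~\ref{thm:reduced}. Each round adds a state, so there are at most $2|V(G)|$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:degree} we may assume that all inner degrees are at most four. Start with the flooding given by any Euler tour. By Lemma~\ref{lem:test} it suffices to show how to improve a flooding $\cF$ that is not maximum, since at most $d$ improvements are possible.

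List all floodings $\cF_1$ with $z(\cF_1)\le z(\cF)$ that arise from $\cF$ by at most two exchanges. If one of them has fewer zero trails than $\cF$, we are done.

Otherwise consider each such $\cF_1$ and each inner vertex $v$ of degree four. Split $v$ into two vertices of degree two according to $\cF_1$, and test whether $\cF_1$ is maximum in the split network.

Some test must give a negative answer. Indeed, let $\cF^*$ be a maximum flooding. Since $z(\cF^*)<z(\cF)$, some zero trail of $\cF$ is not in $\cF^*$. Lemma~\ref{lem:guide} gives a listed $\cF_1$ that agrees with $\cF^*$ at a vertex $v$ of degree four. After splitting this vertex, $\cF^*$ is still a flooding, and it is better than $\cF_1$.

Continue with $\cF_1$ in any split network where it is not maximum. All floodings of this network are floodings of the original one, and it has fewer inner vertices of degree four. So an improvement is found within polynomially many rounds.

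Finally, every group element that we compare is a product of a bounded number of labels of trails and their inverses. Each such label is a product of $O(|E(G)|)$ original arc labels, together with small integer coordinates in the factors added by eliminations. So only the stated kind of access to $\Gamma$ is needed.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:extract}}
\label{app:barrier}

By Theorem~\ref{thm:lovasz}, the maximum of $\eta(A_0,A_1)$ is $s$. We say that a component is \textbf{counted} if it contributes to $\kappa(A_0,A_1)$. A pair $(A_0,A_1)$ is \textbf{proper} if $t\in A_0$ and, for $i=0,1$, every vertex of $A_i$ has a state of level $i$.

\begin{lemma}
Some proper pair has $\eta=s$.
\end{lemma}
\begin{proof}
Start with any maximizing pair. Suppose that $v\in A_1$ has $\hi(v)=\deg(v)$; this includes the case $v=t$. Removing $v$ from $A_1$ gains $\deg(v)-e(v,A_0)$ in the first three terms of $\eta$. It spoils at most this many counted components, since only those adjacent to $v$ are affected.

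Suppose that $v\in A_0$ has $\lo(v)=0$. Removing $v$ from $A_0$ gains $\deg_{H-A_1}(v)$, and again it spoils at most this many counted components.

After all such removals, the pair is proper except that $t$ may lie in a component $C$ of $H-A_0-A_1$. Moving $t$ to $A_0$ gains $e(t,A_1)$ in the first three terms and affects only the component $C$. So $\eta$ can decrease only if $e(t,A_1)=0$ and $C$ is counted. In this case $\deg(t)=e(t,A_0)+e(t,C-t)$, and summing over the components $C'$ of $C-t$ gives
\[
\sum_{C'}\bigl(\hi(C')+e(C',A_0\cup\{t\})\bigr)=\hi(C)+e(C,A_0)-2e(t,A_0).
\]
The right-hand side is odd, so some $C'$ is counted, and $\eta$ does not decrease.
\end{proof}

For a proper pair put $X:=A_0\cup A_1$. Then $\lo(A_0)=d+\frac12\sum_{v\in A_0}\deg(v)$ and $\hi(A_1)=\frac12\sum_{v\in A_1}\deg(v)$. Substituting these values, we get
\begin{equation}
\label{eq:eta}
\eta(A_0,A_1)=d-\tfrac12|\delta(X)|-|E(A_0)|-|E(A_1)|+\kappa(A_0,A_1).
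\end{equation}
Every vertex of a counted component $C$ has two states, and
\begin{equation}
\label{eq:hi}
\hi(C)=|E(C)|+\tfrac12|\delta(C)|.
\end{equation}
Fix a proper pair with $\eta=s$ for which $X$ is as large as possible.

\begin{lemma}
No counted component is bipartite.
\end{lemma}
\begin{proof}
Let $C$ be counted and bipartite, with classes $C_0$ and $C_1$. Put $k:=e(C_0,A_0)+e(C_1,A_1)$. Since degrees are even, $|E(C)|\equiv e(C_1,A_0)+e(C_1,A_1)\pmod2$. Together with \eqref{eq:hi} this gives
\[
1\equiv\hi(C)+e(C,A_0)\equiv\tfrac12|\delta(C)|+k\pmod2.
\]
So $k\ne|\delta(C)|/2$. Swapping the names of the classes replaces $k$ by $|\delta(C)|-k$, hence we may assume that $k\le|\delta(C)|/2-1$.

Add $C_0$ to $A_0$ and $C_1$ to $A_1$. The new pair is proper, and by \eqref{eq:eta} the value of $\eta$ changes by $|\delta(C)|/2-k-1\ge0$. This contradicts the choice of $X$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
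For $v\in A_i$, let $\pi(v)$ be its state of level $i$. For a vertex $y$ of a counted component, let $\alpha_y$ and $\beta_y$ be its states of levels $0$ and $1$, and put $\pi(y):=\alpha_y$. Elsewhere put $\pi:=1$. This defines a barrier $\cB=(H,X,\pi)$. By \eqref{eq:cover}, the edges between $A_0$ and $A_1$ have shifted label $1$, so $n(\cB)\le|E(A_0)|+|E(A_1)|$.

Let $C$ be a counted component, and put $g_y:=\beta_y\alpha_y^{-1}\ne1$ for $y\in C$. For an arc $xy$ inside $C$, \eqref{eq:cover} gives $\alpha_x\gamma(xy)=\beta_y$ and $\beta_x\gamma(xy)=\alpha_y$. Hence $g_x=g_y^{-1}$. Since $C$ is connected and not bipartite, all $g_y$ equal one element $g$ of order two.

By \eqref{eq:cover} again, the edges inside $C$ and those between $C$ and $A_0$ have shifted label $g$. The edges between $C$ and $A_1$ have shifted label $1$. By \eqref{eq:hi}, the number of edges with shifted label $g$ is
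\[
|E(C)|+e(C,A_0)=\hi(C)+e(C,A_0)-\tfrac12|\delta(C)|.
\]
This differs in parity from $|\delta(C)|/2$, so $C$ is odd. Therefore $\odd(\cB)\ge\kappa(A_0,A_1)$, and \eqref{eq:eta} gives $\capa(\cB)\le d-s$.
\end{proof}

\section{Proof of Lemma~\ref{lem:rigid}}
\label{app:rigid}

If $K$ contains a vertex of degree two, then by minimality it consists of this vertex alone, and it is rigid. Otherwise a tour $W$ visits every $x\in K$ twice. Let $\alpha_x$ and $\beta_x$ be the labels of the initial parts of $W$ up to these two visits, and put $\lambda_x:=\beta_x\alpha_x^{-1}$.

The reversal at $x$ changes the label of $W$ unless $\lambda_x^2=1$. So either $K$ is flexible or $\lambda_x^2=1$ for all $x$. Assume the latter.

Suppose that the elements $\lambda_x$ commute pairwise. They generate an abelian group $\Lambda$ in which every element is its own inverse. For each arc $xy$ of $W$ inside $K$, the element $\alpha_x\gamma(xy)\alpha_y^{-1}$ lies in $\Lambda$. The product of these elements depends neither on the order of the edges nor on their directions. Hence $K$ is rigid.

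We show that in the remaining case $K$ is flexible, which completes the test. Let $I$ be the graph on $K$ in which $x$ and $y$ are adjacent if their visits alternate along $W$. This graph is connected. Otherwise take a component whose visits span the shortest interval of $W$. Any other component with a visit in this interval would lie entirely inside it and span a shorter one. So the visits of the chosen component are consecutive, and it is a smaller piece.

Consider the reversal at a vertex $u$. It multiplies by $\lambda_u$, on the left, the labels of the initial parts that end inside the reversed subtrail. Therefore it replaces $\lambda_x$ by $\lambda_u\lambda_x$ or $\lambda_x\lambda_u$ if $x$ is adjacent to $u$, and by $\lambda_x$ or $\lambda_u\lambda_x\lambda_u$ otherwise. It also complements the adjacencies among the neighbors of $u$ in $I$ and preserves all other adjacencies \cite{Kot}.

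Suppose that $K$ is rigid, so that $\lambda_x^2=1$ holds for all tours and all $x$. Choose a tour and vertices $x,y$ with non-commuting $\lambda_x,\lambda_y$ so that the distance between $x$ and $y$ in $I$ is as small as possible.

If $x$ and $y$ are adjacent, the reversal at $x$ replaces $\lambda_y$ by $\lambda_x\lambda_y$ or $\lambda_y\lambda_x$. The square of this element is not $1$, a contradiction.

Otherwise let $u$ be the neighbor of $x$ on a shortest path to $y$. By minimality, $\lambda_u$ commutes with $\lambda_x$ and with $\lambda_y$. After the reversal at $u$, the elements at $x$ and $y$ still do not commute, and the distance between $x$ and $y$ has decreased. This is again a contradiction, so $K$ is flexible.
\qed

\end{document}
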